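# Coherent All-Sky Resolving Power of Taiji for the Transverse Scalar Mode of Gravitational Waves

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how weak a transverse-scalar signal Taiji can separate from a known tensor signal if the tensor modes are removed once for the whole observation instead of at every epoch. The resulting statistic is optimal. For a rigid constellation it is strictly more sensitive than the tensor-null channel for every leading-order chirp and sky direction, even if the tensor amplitude and phase are left free. Near the half-wave frequency $c/2L\simeq50$ mHz we bound its threshold analytically. For an exactly tracked one-year signal with tensor signal-to-noise ratio 1000, the resolvable scalar strain fraction is at most 0.27% in **every** direction for a monochromatic source, and at most 0.30% for a neutron-star-mass chirp. Existing forecasts give an all-sky median of 0.532%, or reach 0.5% on at most 95.6% of the sky. With flexing arms we prove a conservative whole-sky bound of 0.49%.

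## I. INTRODUCTION

General relativity allows two gravitational-wave polarizations, whereas a general metric theory allows up to six [1]. One of the extra states is the transverse scalar, or breathing, mode. A bright tensor signal is a natural place to look for it, because that signal supplies the sky position and the frequency track.

A triangular detector has three laser-noise-free channels, so one combination cancels both tensor modes at each epoch [2,3]. Xu, Tang and Wu applied this tensor null-response channel (t-NRC) to the breathing mode in Taiji [4]. Ge and Cao followed it along a chirp and defined the minimum resolvable strain fraction $\epsilon_{b,\min}$ [5]. At tensor signal-to-noise ratio (SNR) $\rho_T=1000$ and scalar threshold $\rho_b^\star=5$, their benchmark has an all-sky median of 0.532%. Its best direction reaches 0.306%, and 4.8% of the sky remains above 1%.

The same authors then surveyed 3240 tracks [6]. The 123 best start between 48 and 51.5 mHz and reach 0.5% on 90.6–95.6% of the sky. The remainder is lost to mid-latitude depressions and to poor conditioning of the null channel.

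The t-NRC lets the tensor polarization state change arbitrarily from one epoch to the next, which a nonprecessing binary does not do. Fitting constant amplitudes to a time-dependent antenna pattern is the idea behind the $\mathcal F$-statistic [7] and continuous-wave polarization tests [8]. It also underlies numerical parameter-estimation forecasts for space detectors [9–11]. We borrow that idea and apply it to the problem of Refs. [5,6]. The new results are analytic bounds that hold over the entire sky and a proof of strict improvement over the t-NRC. No simulation is used.

Section II constructs the statistic, and Sec. III bounds its threshold. Section IV treats errors in the tensor waveform. Section V compares the results and states their limits.

## II. DYNAMIC RESPONSE AND COHERENT SCALAR-FRACTION STATISTIC

As in Ref. [5], the geometry is frozen over a light-travel time, only optical-metrology and acceleration noise are kept, and the sky position and frequency track are known. The scalar shares the tensor track and the envelope $\mathcal A\propto f^{2/3}$.

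### A. Laser-free response

Arm $j$ runs from spacecraft $j$ to $j+1$ (mod 3), with direction $\mathbf n_j$, length $L_j$ and midpoint $\mathbf r_j$. For propagation direction $\mathbf k$, define

$$
x_j=\frac{2\pi fL_j}{c},\quad S_j=\sin\frac{x_j}{2},\quad C_j=\cos\frac{x_j}{2},\quad \mu_j=\mathbf k\cdot\mathbf n_j,\quad \phi_j=-\frac{2\pi f}{c}\,\mathbf k\cdot\mathbf r_j .
$$

Let $\psi_j$ be the azimuth of $\mathbf n_j$ about $\mathbf k$ in a fixed polarization basis. Then

$$
\mathbf n_j\cdot\mathbf h\cdot\mathbf n_j=(1-\mu_j^2)P_j,\qquad P_j=h_b+h_+\cos2\psi_j+h_\times\sin2\psi_j .
$$

A link from $\mathbf r_{\rm e}$ to $\mathbf r_{\rm r}$ along $\mathbf n$, with laser noises $\ell$, measures [4]

$$
y=\frac{\mathbf n\cdot\mathbf h\cdot\mathbf n}{2(1-\mathbf k\cdot\mathbf n)}\left[e^{-2\pi if\mathbf k\cdot\mathbf r_{\rm r}/c}-e^{-ix}e^{-2\pi if\mathbf k\cdot\mathbf r_{\rm e}/c}\right]+e^{-ix}\ell_{\rm e}-\ell_{\rm r}. \tag{1}
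$$

Multiply the two links of arm $j$ by $-ie^{ix_j/2}$. Their half-sum and half-difference are

$$
y_j^s=\sigma_jP_je^{i\phi_j}-S_j(\ell_j+\ell_{j+1}),\qquad
y_j^d=\delta_jP_je^{i\phi_j}-iC_j(\ell_j-\ell_{j+1}), \tag{2}
$$

where, dropping the arm index,

$$
\begin{aligned}
\sigma&=S\cos\tfrac{x\mu}{2}-\mu C\sin\tfrac{x\mu}{2}=(1-\mu^2)\int_0^{x/2}\cos\tau\cos\mu\tau\,d\tau,\\
\delta&=\mu S\cos\tfrac{x\mu}{2}-C\sin\tfrac{x\mu}{2}=(1-\mu^2)\int_0^{x/2}\sin\tau\sin\mu\tau\,d\tau .
\end{aligned} \tag{3}
$$

The secondary noises in these six variables are uncorrelated. Their spectra are $N_j^s=N_{\rm oms}/2+2C_j^2N_{\rm acc}$ and $N_j^d=N_{\rm oms}/2+2S_j^2N_{\rm acc}$, with $N_{\rm oms}$ and $N_{\rm acc}$ taken from Ref. [4].

For $0<x_j<2\pi$ the laser noise has rank three. The three independent combinations

$$
\xi_j=y_j^d+iC_j\left(\frac{y^s_{j+1}}{S_{j+1}}-\frac{y^s_{j-1}}{S_{j-1}}\right) \tag{4}
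$$

cancel it, so they span all time-delay-interferometry (TDI) channels. Let $\mathbf R_+,\mathbf R_\times,\mathbf R_b\in\mathbb C^3$ be their noise-whitened responses multiplied by $\mathcal A(t)$. For $\mathbf v\in\mathbb C^2$ we write $\mathbf v\cdot\mathbf R=v_+\mathbf R_++v_\times\mathbf R_\times$.

### B. $A/E$ tensor normalization

For equal arms, cyclic symmetry identifies the $T$ channel with $\xi_1+\xi_2+\xi_3$. The $A/E$ pair [12] consists of the combinations whose coefficients sum to zero. At zeros of the Michelson transfer function this identification holds by continuity.

Let $\Pi$ project onto the $A/E$ pair. The normalization of Ref. [5] is

$$
\rho_T^2=H_{T,0}^2I_T,\qquad I_T=\frac12\sum_{\alpha=+,\times}\int|\Pi\mathbf R_\alpha|^2dt, \tag{5}
$$

where $H_{T,0}$ is the initial tensor amplitude. Omitting $\Pi$ gives the three-channel information $I_T^{\rm all}$. For any arm lengths and any choice of two channels, $I_T\le I_T^{\rm all}$.

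### C. Scalar-fraction statistic

The t-NRC keeps the part of $\mathbf R_b$ orthogonal to both tensor responses at each time. Its information is

$$
I_{\rm null}=\int\min_{\mathbf v}|\mathbf R_b-\mathbf v\cdot\mathbf R|^2dt, \tag{6}
$$

or less if poorly conditioned epochs are discarded. When the tensor amplitudes are constant, the minimum can be taken outside the integral:

$$
J=\min_{\mathbf v}\int|\mathbf R_b-\mathbf v\cdot\mathbf R|^2dt\ \ge\ I_{\rm null}. \tag{7}
$$

Let $\mathbf v_*$ be the minimizer. The filter $\mathbf R_b-\mathbf v_*\cdot\mathbf R$ is orthogonal to every constant-amplitude tensor signal. It detects a scalar fraction $\epsilon_b$ with SNR $\epsilon_bH_{T,0}\sqrt J$, so

$$
\boxed{\epsilon_{b,\min}=\frac{\rho_b^\star}{\rho_T}\sqrt{\frac{I_T}{J}}.} \tag{8}
$$

No test does better in Gaussian noise. The mixed signal lies at distance $\epsilon_bH_{T,0}\sqrt J$ from a pure tensor signal. By the Neyman–Pearson lemma, a test valid for all tensor amplitudes cannot be more powerful than the matched filter between those two signals.

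## III. SCALAR-FRACTION RESOLVING POWER NEAR THE HALF-WAVE FREQUENCY

We take $T_{\rm obs}=1$ yr, $\rho_T=1000$, $\rho_b^\star=5$ and $L=3\times10^9$ m. The *rigid* constellation is the orbit of Ref. [4] at first order in eccentricity, an equilateral triangle that cartwheels at $60^\circ$ to the ecliptic.

### A. Benchmark signal

Consider first a monochromatic source at $f_*=c/2L=49.97$ mHz. Then $C_j=0$ and $\xi_j=y_j^d$, so each arm is a separate laser-free detector with independent noise. This is the single-arm cancellation used in Tinto's xylophone interferometer [13].

After removing the phase $\phi_j$, the response of arm $j$ is $\mu_j\cos(\pi\mu_j/2)P_j$. Denoting the annual average by $\langle\cdot\rangle$ and dropping a common constant,

$$
J=\min_{\mathbf v}\Big\langle\sum_jg(\mu_j)\,|1-v_+\cos2\psi_j-v_\times\sin2\psi_j|^2\Big\rangle,\qquad g(\mu)=\mu^2\cos^2\frac{\pi\mu}{2}, \tag{9}
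$$

$$
2I_T^{\rm all}=\Big\langle\sum_jg(\mu_j)\Big\rangle . \tag{10}
$$

To find $I_T$, let $\theta$ be the angle between $\mathbf k$ and the constellation normal, and put

$$
q=\cos^2\theta,\quad s=1-q,\quad D=\prod_j(1-\mu_j^2),\quad \chi(y)=\frac{\cos(\pi\sqrt y/2)}{1-y}.
$$

For distinct $i,j,l$, the equilateral geometry gives

$$
\phi_i-\phi_j=\pm\frac{\pi\mu_l}{2},\qquad \cos2(\psi_i-\psi_j)=1-\frac{3q/2}{(1-\mu_i^2)(1-\mu_j^2)} .
$$

It also gives $\sum_j\mu_j=0$ and $\sum_{i<j}\mu_i\mu_j=-3s/4$. Subtracting the $T$-channel power from Eq. (10) therefore yields

$$
2I_T=\Big\langle\frac23\sum_jg(\mu_j)+\frac s2\Big(D-\frac{3q}{2}\Big)\prod_j\chi(\mu_j^2)\Big\rangle . \tag{11}
$$

### B. All-sky resolving power

Equation (9) can only decrease if $g$ is replaced by a smaller nonnegative weight. Appendix A shows that

$$
g_-(\mu)=\mu^2(1-\mu^2)^2(0.99-0.41\mu^2)
$$

satisfies $g_-\le g\le g_-+0.0012$. Let $J_-$ be Eq. (9) with this weight, and define

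$$
M_n=\Big\langle\sum_jg_-(\mu_j)e^{in\psi_j}\Big\rangle,\qquad n=0,2,4 .
$$

In the quadratic form that defines $J_-$, the tensor block has eigenvalues $(M_0\pm|M_4|)/2$. The scalar–tensor overlap vector has length $|M_2|$. Hence

$$
J\ge J_-\ge M_0-\mathcal L,\qquad \mathcal L=\frac{2|M_2|^2}{M_0-|M_4|}. \tag{12}
$$

Appendix A evaluates these moments as functions of ecliptic latitude $\beta$ and longitude $\lambda$. With $z=\sin^2\beta$, they obey the following bounds at every longitude and initial orbital phase.

| Quantity | $0\le z\le0.15$ | $0.15\le z\le1$ |
|---|---|---|
| $\lvert M_2\rvert\le$ | $0.058-0.23z$ | $0.023$ |
| $M_0-\lvert M_4\rvert\ge$ | $\max(0.10,\ 0.18-0.56z)$ | $0.10$ |
| $\mathcal L\le$ | $0.0374-0.148z$ | $0.0106$ |
| $M_0-3.44\,I_T\ge$ | $0.0411-0.091z$ | $0.011$ |
| $M_0\ge$ | $0.201-0.262z+0.56z^2$ | $0.168$ |

*Table I. Bounds on the annual moments. The third row follows from the first two.*

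The fourth row exceeds the third in both ranges, so $J\ge J_-\ge3.44\,I_T$. Equation (8) then gives the main result:

$$
\boxed{\epsilon_{b,\min}\le0.2696\%\quad\text{in every sky direction.}} \tag{13}
$$

The table also implies $J_-\ge0.157$ and $\mathcal L\le0.1861M_0$. Since $2I_T^{\rm all}\le M_0+0.0036$ and $M_0\ge0.168$, we obtain

$$
0.796\,(2I_T^{\rm all})\le J_-\le J\le2I_T^{\rm all}. \tag{14}
$$

If $\rho_T$ is instead measured with all three channels, the optimal threshold therefore lies between 0.353% and 0.397% everywhere. The annual motion leaves about four fifths or more of the scalar information distinguishable from a tensor signal.

### C. Chirps, flexing arms and tensor SNR

Now take a leading-order inspiral of chirp mass $\mathcal M_c$ that passes through $f_*$ at mid-year. Appendix B bounds the departure from Eq. (9). For the rigid constellation it gives, in every direction,

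$$
\epsilon_{b,\min}\le0.30\%\quad(\mathcal M_c\le1.22M_\odot),\qquad
\epsilon_{b,\min}\le0.47\%\quad(\mathcal M_c\le3M_\odot). \tag{15}
$$

The first range includes a $1.4+1.4\,M_\odot$ neutron-star binary.

For the flexing, second-order orbit of Ref. [4], the Michelson $A/E$ subspace is sensitive to arm-length differences near $f_*$. We avoid that dependence by using $I_T\le I_T^{\rm all}$, which is conservative. Appendix B then gives

$$
\epsilon_{b,\min}\le0.49\%\quad(\mathcal M_c\le0.6M_\odot) \tag{16}
$$

in every direction and for any choice of normalizing channels. This reaches the 0.5% target of Ref. [6] over the whole sky, with no conditioning cut.

All thresholds scale as $(1000/\rho_T)(\rho_b^\star/5)$.

## IV. ROBUSTNESS TO WAVEFORM MISMATCH

An exactly known track and position fix the tensor phase up to a constant. The coherent filter is much more sensitive than the t-NRC to errors in that phase, so in practice the phase must be fitted. We now show that a gain over the t-NRC survives any such fit.

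### A. Free amplitude and phase

Write the tensor signal as $a(t)\,\mathbf u\cdot\mathbf R$, with an arbitrary complex function $a(t)\neq0$ and a constant but unknown polarization state $\mathbf u$. We keep the known envelope and carrier in $\mathbf R$, so the true signal has constant $a$.

Define $\mathbf u\wedge\mathbf v=u_+v_\times-u_\times v_+$, and choose $\mathbf u'$ with $\mathbf u\wedge\mathbf u'=1$. The Fisher information for the scalar amplitude, marginalized over $a(t)$ and $\mathbf u$, is

$$
J_{\mathbf u}=\min_{\gamma(t),\,\kappa}\int\big|\mathbf R_b-[\gamma(t)\mathbf u+\kappa\mathbf u']\cdot\mathbf R\big|^2dt . \tag{17}
$$

Any parametrized amplitude and phase model with free constant tensor amplitudes has information between $J_{\mathbf u}$ and $J$.

Let $\Sigma_{\alpha\alpha'}=\mathbf R_\alpha^\dagger\mathbf R_{\alpha'}$, and let $\mathbf v(t)$ be the instantaneous minimizer in Eq. (6). Then

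$$
|\mathbf R_b-\mathbf v\cdot\mathbf R|^2=|\mathbf R_b-\mathbf v(t)\cdot\mathbf R|^2+[\mathbf v-\mathbf v(t)]^\dagger\Sigma\,[\mathbf v-\mathbf v(t)].
$$

Minimizing over $\gamma$ at each time gives the exact gain

$$
J_{\mathbf u}-I_{\rm null}=\min_\kappa\int\frac{\det\Sigma}{\mathbf u^\dagger\Sigma\mathbf u}\,|\mathbf u\wedge\mathbf v(t)-\kappa|^2dt\ \ge0 . \tag{18}
$$

This identity holds for flexing as well as rigid arms.

### B. Strict gain

For the rigid constellation and any leading-order chirp that stays below $c/L$,

$$
\boxed{J\ge J_{\mathbf u}>I_{\rm null}\quad\text{for every }\mathbf k\text{ and every }\mathbf u.} \tag{19}
$$

This includes the $8.49M_\odot$ benchmark of Ref. [5].

To prove it, continue the chirp backward in time, so that $f\to0$ as $t\to-\infty$. The noise spectra are positive rational functions of $f$, so $\Sigma$ and $\det\Sigma\;\mathbf v(t)$ are real-analytic on this half-line. Appendix C shows that $\det\Sigma$ is not identically zero.

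If Eq. (18) vanished, $\mathbf u\wedge\mathbf v(t)$ would equal a constant $\kappa$ during the observation. By analyticity it would equal $\kappa$ at all earlier times where $\det\Sigma\ne0$.

Step back by $n$ whole years and let $n\to\infty$. The orientation repeats while the frequency tends to zero. For $q\neq0$, Appendix C gives

$$
\mathbf v\to-\frac{(N_1^2-N_2^2,\ 2N_1N_2)}{N_1^2+N_2^2+2N_k^2}, \tag{20}
$$

where $N_1,N_2,N_k$ are the components of the constellation normal $\mathbf N$ in the wave frame. Taking the real or imaginary part of $\mathbf u\wedge\mathbf v=\kappa$ produces real constants, with $(a_1,a_2)\neq0$, such that

$$
a_1(N_1^2-N_2^2)+2a_2N_1N_2+a_3(N_1^2+N_2^2+2N_k^2)=0
$$

on the annual cone of $\mathbf N$.

A nonzero quadratic form that vanishes on this cone is proportional to $4N_z^2-|\mathbf N|^2$, so its eigenvalues are proportional to $(3,-1,-1)$. The displayed form has the eigenvalue $2a_3$ along $\mathbf k$, which equals the sum of its other two eigenvalues. None of $3,-1,-1$ is the sum of the other two. This contradiction proves Eq. (19).

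### C. Edge-on sources

In one case Eq. (13) itself survives an arbitrary phase fit. Suppose the tensor wave is linearly polarized and the scalar is known to be in phase with it, as for an edge-on binary in the quadrupole parametrization of Ref. [9].

At $f_*$ the responses in Eq. (9) and the optimal filter are real. A first-order phase error adds $i\,\delta\Phi(t)\,\mathbf u\cdot\mathbf R$, which is imaginary. It is orthogonal to the filter in the real inner product for every function $\delta\Phi(t)$, so it costs no Fisher information.

## V. DISCUSSION AND CONCLUSIONS

Table II compares our bounds with the t-NRC forecasts.

| Source of result | Signal | Arms | $\epsilon_{b,\min}$ | Sky fraction |
|---|---|---|---|---|
| Ref. [5] | $8.49M_\odot$ benchmark | flexing | $\le0.532\%$ | 50% |
| Ref. [6] | best selected track | flexing | $<0.5\%$ | 95.6% |
| Eq. (13) | $f=f_*$ | rigid | $\le0.27\%$ | 100% |
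| Eq. (15) | $\mathcal M_c\le1.22M_\odot$ | rigid | $\le0.30\%$ | 100% |
| Eq. (16) | $\mathcal M_c\le0.6M_\odot$ | flexing | $\le0.49\%$ | 100% |

*Table II. One-year thresholds for $\rho_T=1000$ and $\rho_b^\star=5$.*

Equation (13) halves the earlier median and holds in the worst direction. It is also below 0.2979%, the lowest value that Ref. [5] found by tuning both the direction and the waveform. Part of the gain over 0.532% comes from using a track closer to $f_*$. The comparison with Ref. [6], whose tracks are already tuned, better isolates the effect of the statistic.

The results have three limits.

1. We have not evaluated the new threshold for the $8.49M_\odot$ benchmark. For that track we prove only the inequalities of Sec. IV.
2. The quoted percentages assume an exactly tracked signal of constant polarization. When the phase is fitted, Eq. (19) guarantees a gain over the t-NRC, but we have no all-sky number except in the case of Sec. IV C. Precessing sources and errors in the antenna pattern are not covered.
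3. Like Refs. [5,6], this is a detector-level forecast. It does not predict how often such bright sources occur.

The coherent statistic is also useful far from $f_*$. In the long-wavelength limit, where the equal-arm t-NRC retains a vanishing share of the information, its threshold stays below 1% over the whole sky (Appendix C).

## APPENDIX A: ANNUAL AVERAGES AT THE HALF-WAVE FREQUENCY

### 1. Polynomial bounds

The product formula for the cosine gives $\chi(y)=\prod_{n=3,5,\dots}(1-y/n^2)$. Thus $\chi^2$ is a product of positive, decreasing linear factors on $[0,1]$, and is convex.

Its tangent at $y=1/3$ is $0.99029-0.40795y$. Truncating the product expansion at second order gives an upper bound, by the Bonferroni inequality. Together,

$$
0\le\chi^2(y)-(0.99-0.41y)\le0.01-0.0574y+0.0946y^2 . \tag{A1}
$$

The right side multiplied by $y(1-y)^2$ stays below 0.0011 on $[0,1]$. Since $g=\mu^2(1-\mu^2)^2\chi^2(\mu^2)$, this proves $g_-\le g\le g_-+0.0012$.

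Write $\mu_j=\sin\theta\cos(\varphi-2\pi j/3)$ and $p=(\mu_1\mu_2\mu_3)^2=s^3(1+\cos6\varphi)/32$. Then

$$
\sum\mu_j^2=\tfrac32s,\quad \sum\mu_j^4=\tfrac98s^2,\quad \sum\mu_j^6=\tfrac{27}{32}s^3+3p,\quad \sum\mu_j^8=\tfrac{81}{128}s^4+6sp, \tag{A2}
$$

and $D=(1-3s/4)^2-p$. Likewise,

$$
\prod_j\chi(\mu_j^2)=\prod_{n=3,5,\dots}\left[\Big(1-\frac{3s}{4n^2}\Big)^2-\frac{p}{n^6}\right].
$$

Because $p\le1/16$, this lies between $\chi^2(3s/4)-0.0002$ and $\chi^2(3s/4)$. By Eq. (A1), it exceeds $0.99-0.3075s$ by an amount in $[-0.0002,\,0.0202]$.

Its coefficient in Eq. (11) lies in $[-3/16,\,1/32]$, so replacing it by $0.99-0.3075s$ lowers Eq. (11) by at most 0.0007. Replacing $g$ by $g_-$ lowers it by at most 0.0024. After both replacements the coefficient of $p$ is

$$
1.98+1.64q-0.495s+0.15375s^2\le1.64+2q .
$$

Consequently

$$
2I_T\le\Big\langle\tfrac{3}{32}(1-q)(1-2q+9q^2)(0.6825+0.3075q)+(1.64+2q)p\Big\rangle+0.0031 . \tag{A3}
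$$

### 2. Orbit averages

Along the rigid orbit, $\cos\theta=\frac12\sin\beta-\frac{\sqrt3}{2}\cos\beta\cos(\Omega t-\lambda)$, with $\Omega=2\pi/{\rm yr}$. Binomial expansion gives

$$
\begin{aligned}
\langle q\rangle&=(3-z)/8,\\
\langle q^2\rangle&=(27+18z-37z^2)/128,\\
\langle q^3\rangle&=(135+405z-855z^2+331z^3)/1024,\\
\langle q^4\rangle&=(2835+18900z-43470z^2+24276z^3-2413z^4)/32768 .
\end{aligned} \tag{A4}
$$

Up to constant phases, the orientation is $R_z(\Omega t)R_y(60^\circ)R_z(-\Omega t)$. Annual averaging therefore maps a detector-frame harmonic $Y_{lm}$ to $d^l_{mm}(60^\circ)$ times the same harmonic in the ecliptic frame.

The functions $s^3e^{6i\varphi}$ and $s^3(15q-1)e^{6i\varphi}$ are proportional to $Y_{66}$ and $Y_{86}$. Both have the multiplier $d^6_{66}(60^\circ)=d^8_{66}(60^\circ)=(3/4)^6\equiv\nu_0$. With $w=1-z$,

$$
\langle(a+bq)s^3\cos6\varphi\rangle=\nu w^3(a+bz),\qquad \nu=\nu_0\cos6(\lambda-\lambda_0), \tag{A5}
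$$

where $\lambda_0$ is set by the initial orientation. A sixth harmonic of this kind was found numerically for the t-NRC in Ref. [6].

Equations (A2)–(A5) give the following, with rational coefficients shown to five decimals:

$$
\begin{aligned}
M_0={}&0.21753-0.29745z+0.62874z^2-0.36281z^3+0.02477z^4+\nu w^3(0.09281+0.07688z),\\
2I_T\le{}&0.10204-0.12028z+0.36069z^2-0.27811z^3+0.02371z^4+\nu w^3(0.05125+0.06250z).
\end{aligned} \tag{A6}
$$

### 3. Polarization moments

Let $\mathbf m$ be the transverse null vector for which $\mathbf n_j\cdot\mathbf m=\sqrt{1-\mu_j^2}\,e^{i\psi_j}$. Define

$$
F_2=\frac{0.99\mu^4}{12}-\frac{1.40\mu^6}{30}+\frac{0.41\mu^8}{56},\qquad F_4=\frac{0.99\mu^6}{360}-\frac{0.41\mu^8}{1680}.
$$

These satisfy $F_2''=g_-/(1-\mu^2)$ and $F_4''''=g_-/(1-\mu^2)^2$. Hence, for $n=2,4$,

$$
M_n=\partial_\tau^n\Big\langle\sum_jF_n\big((\mathbf k+\tau\mathbf m)\cdot\mathbf n_j\big)\Big\rangle\Big|_{\tau=0}. \tag{A7}
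$$

Equations (A2), (A4) and (A5) express $\langle\sum_jF_n\rangle$ as a polynomial in $\mathbf k$ on the unit sphere. That identity extends to complex $\mathbf k$ with $\mathbf k\cdot\mathbf k=1$, which includes $\mathbf k+\tau\mathbf m$. In the basis aligned with ecliptic meridians, we may therefore differentiate it after substituting

$$
k_z=\sin\beta-\tau\cos\beta,\qquad k_x\pm ik_y=e^{\pm i\lambda}[\cos\beta+\tau(\sin\beta\mp1)] .
$$

Put $X=0.09281+0.07688z$ and $\vartheta=\lambda-\lambda_0$. The result is

$$
\begin{aligned}
M_2={}&w(0.04146-0.28493z+0.32478z^2-0.02477z^3)\\
&-\frac{\nu_0w^2}{2}\sum_\pm e^{\pm6i\vartheta}(1\mp\sin\beta)^2(X\pm0.03844\sin\beta),\\
M_4={}&-w^2(0.00333+0.26022z-0.02477z^2)\\
&+\frac{\nu_0w}{2}\sum_\pm e^{\pm6i\vartheta}(1\mp\sin\beta)^4(X\pm0.07688\sin\beta).
\end{aligned} \tag{A8}
$$

The triangle inequality removes the longitude:

$$
\begin{aligned}
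|M_2|\le{}&w\,|0.04146-0.28493z+0.32478z^2-0.02477z^3|+\nu_0w^2(0.09281+0.09281z+0.07688z^2),\\
|M_4|\le{}&w^2(0.00333+0.26022z-0.02477z^2)+\nu_0w(0.09281+0.32625z+0.24656z^2+0.07688z^3).
\end{aligned} \tag{A9}
$$

Combining Eqs. (A6) and (A9) with $|\nu|\le\nu_0$ gives

$$
\begin{aligned}
M_0&\ge0.20100-0.26158z+0.62023z^2-0.38734z^3+0.03844z^4,\\
M_0-|M_4|&\ge0.18115-0.55667z+1.17628z^2-0.66689z^3+0.07689z^4,\\
M_0-3.44I_T&\ge0.04118-0.09057z+0.00835z^2+0.11555z^3-0.01602z^4 .
\end{aligned} \tag{A10}
$$

In the last line, the two terms containing $\nu$ combine to $\nu w^3(0.00466-0.03063z)$, whose modulus is at most 0.00083.

On $[0,1]$ these quartics have minima 0.1681, 0.1024 and 0.0114, near $z=0.29$, $0.32$ and $0.51$ respectively. On $[0.15,1]$ the bound on $|M_2|$ has maximum 0.0229, near $z=0.36$. The entries of Table I for $z\le0.15$ follow by bounding the higher powers of $z$ in Eqs. (A9) and (A10).

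## APPENDIX B: CHIRPS AND FLEXING ARMS

Let $\Delta(t)=\max_j|x_j-\pi|\le0.1$, with root-mean-square value $\bar\Delta$ over the year. Let each arm direction be within an angle $\eta\le0.004$ of its rigid value.

### 1. Noise weights

Put $N_0=N_{\rm oms}/2+2N_{\rm acc}$ and $\Theta=\tan(\max\Delta/2)$. The cyclic difference in Eq. (4) has operator norm $\sqrt3$. The covariance of $\boldsymbol\xi$ therefore lies between $N_0/(1+\Theta^2)$ and $N_0(1+3\Theta^2)$.

Let $W=\mathcal A^2/N_0$, which is proportional to $f^{-2/3}$ in this band to one part in $10^3$. Replacing all noise and amplitude weights by a constant changes the threshold by at most the factor

$$
\omega=\left[(1+\Theta^2)(1+3\Theta^2)\,W_{\max}/W_{\min}\right]^{1/2}.
$$

### 2. Response errors

Equation (3) gives $|\sigma|\le1.002$ and $|\delta(x)-\delta(\pi)|\le0.312\Delta$. For a tensor signal with $|\mathbf v|=1$, the vector $\boldsymbol\xi$ thus differs from $\delta_j(\pi)P_je^{i\phi_j}$ by at most

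$$
\sqrt3\,(0.312\Delta)+3(1.002)\tan(\Delta/2)\le2.05\Delta .
$$

The same bound holds for the root sum of squares over the two tensor polarizations.

For the breathing mode, the prefactor in Eq. (1) is $(1+\mu)/2$. Its constant part has exactly the form of laser noise and cancels in $\boldsymbol\xi$. We may therefore use

$$
\sigma\to-\mu C\sin(x\mu/2),\qquad \delta\to\mu S\cos(x\mu/2).
$$

Equation (A2) and $\eta\le0.004$ give $(\sum\mu_j^2)^{1/2}\le1.232$ and $(\sum\mu_j^4)^{1/2}\le1.071$. The error is at most

$$
1.232\,\frac{\Delta^2}{8}+1.071\,\frac\Delta2+1.232\sqrt3\,\tan\frac\Delta2\,\sin\frac\Delta2\le0.61\Delta .
$$

To treat the arm directions, write $\mu=\cos\varsigma$. At $x=\pi$, both $|\partial_\varsigma\delta|$ and $2|\delta|/\sin\varsigma$ are at most one. Turning an arm through $\eta$ therefore changes each unit response by at most $\eta$. The total root-mean-square errors for the tensor and scalar responses are

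$$
e_T=2.05\bar\Delta+1.74\eta,\qquad e_b=0.61\bar\Delta+1.74\eta .
$$

The phases $\phi_j$ do not affect $J$ or $I_T^{\rm all}$ once the weights are constant, but they do affect $I_T$. For rigid arms they change by at most $\Delta/(2\sqrt3)$, apart from a common phase. Since $|\delta(\pi)|\le0.385$, the error in $\sqrt{2I_T}$ is at most $2.24\bar\Delta$.

### 3. Thresholds

By Table I, the quadratic form defining $J_-$ has smallest tensor eigenvalue at least 0.05. Its minimizer $\mathbf v_0$ satisfies $|\mathbf v_0|\le0.645$. With $r=|\mathbf v-\mathbf v_0|$, the triangle inequality bounds the perturbed information $J'$:

$$
\sqrt{J'}\ge\min_{r\ge0}\left[\sqrt{J_-+0.05r^2}-e_b-e_T(0.645+r)\right]\ge\mathcal D\sqrt{J_-},
$$

$$
\mathcal D=\sqrt{1-20e_T^2}-2.53e_b-1.63e_T .
$$

The last step uses $J_-\ge0.157$. Combining this with $J_-\ge3.44I_T$ and Eq. (14) gives

$$
\epsilon_{b,\min}\le0.2696\%\;\omega\,\frac{1+7.42\bar\Delta}{\mathcal D}\qquad\text{(rigid arms)}, \tag{B1}
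$$

$$
\epsilon_{b,\min}\le0.3963\%\;\omega\,\frac{1+2.26e_T}{\mathcal D}\qquad\text{(general arms)}. \tag{B2}
$$

An inspiral centered on $f_*$ has

$$
x=\pi\left[1-\zeta\Big(\frac{t}{T_{\rm obs}}-\frac12\Big)\right]^{-3/8},\qquad \zeta=0.01652\left(\frac{\mathcal M_c}{M_\odot}\right)^{5/3}.
$$

Bounding its slope gives $\bar\Delta\le(3\pi\zeta/8)(1-\zeta/2)^{-11/8}/\sqrt{12}$ for rigid arms.

In the orbit of Ref. [4], Eqs. (19)–(21) there, the eccentricity is $e=L/(2\sqrt3R)$ with $R=1$ AU. The second-order terms displace an arm vector by at most $\sqrt3e^2R$ in the ecliptic plane and $\frac32e^2R$ normal to it. The total is below $0.0039L$. Flexing therefore gives $\eta\le0.004$ and, for $\mathcal M_c\le0.6M_\odot$, adds at most 0.0123 to $\bar\Delta$.

| Case | $\bar\Delta\le$ | $\omega\le$ | $\mathcal D\ge$ | Bound |
|---|---|---|---|---|
| rigid, $\mathcal M_c\le1.22M_\odot$ | 0.008 | 1.004 | 0.958 | 0.30% |
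| rigid, $\mathcal M_c\le3M_\odot$ | 0.038 | 1.02 | 0.751 | 0.47% |
| flexing, $\mathcal M_c\le0.6M_\odot$ | 0.015 | 1.004 | 0.883 | 0.49% |

These entries prove Eqs. (15) and (16).

## APPENDIX C: LONG-WAVELENGTH LIMIT

For equal arms and $x\to0$, Eq. (3) gives $\sigma\simeq(x/2)(1-\mu^2)$ and $\delta=O(x^3)$. The $A/E$ part of $\boldsymbol\xi$ tends to the cyclic differences of $\mathbf n_j\cdot\mathbf h\cdot\mathbf n_j$, while the $T$ part is $O(x^3)$. The ratio of their noise amplitudes is at most $O(x^{-2})$, so $T$ is negligible after whitening.

Align the plus axis with the projection of $\mathbf N$. Up to a common factor, the instantaneous information is then the standard low-frequency form

$$
\left|\frac{1+q}{2}h_+-\frac s2h_b\right|^2+q|h_\times|^2 . \tag{C1}
$$

Thus $\det\Sigma\ne0$ when $q\neq0$, and the breathing response is reproduced by $v_+=-s/(1+q)$, $v_\times=0$. Rotating to the fixed basis gives Eq. (20). It also follows that $I_{\rm null}/I_T\to0$.

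For a monochromatic source observed for one year, Eq. (A4) and the differentiation used in Eq. (A7) give

$$
\begin{aligned}
\langle|\mathbf R_b|^2\rangle&=\tfrac14\langle s^2\rangle=(59+50z-37z^2)/512,\\
I_T&=\tfrac18\langle1+6q+q^2\rangle=(443-78z-37z^2)/1024,\\
\langle\mathbf R_+^\dagger\mathbf R_b\rangle&=-\tfrac14\langle(1+q)(\mathbf N\cdot\mathbf m)^2\rangle=w(13+37z)/512,\\
\langle|\mathbf R_+|^2\rangle&=I_T+\tfrac18\langle(\mathbf N\cdot\mathbf m)^4\rangle=(406-4z-74z^2)/1024 .
\end{aligned}
$$

These averages use the meridian-aligned basis, in which the cross polarization decouples. Hence

$$
\frac{J}{I_T}=\frac{1}{443-78z-37z^2}\left[2(59+50z-37z^2)-\frac{4w^2(13+37z)^2}{406-4z-74z^2}\right]. \tag{C2}
$$

Since $w(13+37z)\le16.9$ and $406-4z-74z^2\ge328$, the bracket is at least 114.5. Therefore $J/I_T>0.258$, and $\epsilon_{b,\min}<0.99\%$ everywhere. The threshold is 0.976% on the ecliptic and 0.755% at the poles.
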